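\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\RV}{RV}
\DeclareMathOperator{\QF}{QF}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\hull}{hull}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\R{{\mathcal R}}
\def\V{{\mathcal V}}
\def\K{{\mathcal K}}
\def\B{{\mathcal B}}
\def\OO{{\mathcal O}}
\def\aa{{\mathfrak a}}
\def\bb{{\mathfrak b}}
\def\cc{{\mathfrak c}}
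\def\ee{{\mathfrak e}}
\def\mm{{\mathfrak m}}
\def\nn{{\mathfrak n}}
\def\pp{{\mathfrak p}}
\def\qq{{\mathfrak q}}
\def\rr{{\mathfrak r}}
\def\ab{\aa_\bullet}
\def\bu{\bb_\bullet}
\def\bi{\bb^{\rm int}}
\def\rhat{\widehat{\rho}}
\def\vhat{\widehat{v}}
\def\what{\widehat{w}}
\def\eps{\varepsilon}

\begin{document}

\title{Asymptotic resurgence of non-Noetherian graded families of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H\`a, Kumar, Nguyen and Nguyen computed the asymptotic resurgence of a pair of graded families of ideals by valuations, when a Veronese subalgebra of the Rees algebra of the second family is standard graded. We determine what remains true without this hypothesis. For every pair in a Noetherian domain we give lower and upper valuative bounds, and we show that both are attained as the second family varies with the integral closure of its Rees algebra fixed. We then characterize the first families for which the valuative formula holds against every second family. In an excellent normal domain of any characteristic, these include all divisorial filtrations and all families built from powers of ideals by sums, products, intersections, localizations and saturations. We also identify the excellent domains in which all divisorial filtrations have this property.
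\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The containment theorems of Ein, Lazarsfeld and Smith \cite{ELS01}, Hochster and Huneke \cite{HH02}, and Ma and Schwede \cite{MS} compare the symbolic and ordinary powers of an ideal in a regular ring. The best slope in such a comparison is recorded by the resurgence \cite{BH} and the asymptotic resurgence \cite{GHV}. H\`a, Kumar, Nguyen and Nguyen \cite{HKNN} extended both numbers to graded families $\ab,\bu$ of ideals in a Noetherian ring $S$:
\[
\rho(\ab,\bu)=\sup\Big\{\frac sr ~\Big|~ \aa_s\not\subseteq\bb_r\Big\},\qquad
\rhat(\ab,\bu)=\sup\Big\{\frac sr ~\Big|~ \aa_{st}\not\subseteq\bb_{rt}\text{ for } t\gg1\Big\}.
\]

Let $S$ be a domain, and let $\vhat(\ab)=\inf_n v(\aa_n)/n$ be the skew Waldschmidt constant of $\ab$ at a valuation $v$. Building on work of DiPasquale, Francisco, Mermin and Schweig \cite{DFMS}, it is proved in \cite[Theorem 2.12]{HKNN} that
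\begin{equation}\label{eq.old}
\rhat(\ab,\overline{\bu})=\max_{v\in\RV(\bb_k)}\frac{\vhat(\bu)}{\vhat(\ab)}=\sup_{v(\bb_k)>0}\frac{\vhat(\bu)}{\vhat(\ab)},
\end{equation}
provided that $\bb_{kn}=\bb_k^n$ for all $n$. Here $\overline{\bu}=\{\overline{\bb_n}\}_{n\ge1}$, and $\RV(I)$ is the set of Rees valuations of $I$. By \cite[Corollary 3.9]{HKNN}, the bar can be removed if both families are filtrations and the Rees algebra $\R(\overline{\bu})$ is finite over $\R(\bu)$.

Later work has treated special families or imposed other finiteness conditions. For monomial families with $\R(\bu)$ Noetherian, \cite{HJKN} expresses $\rhat$ through convex bodies. Hu \cite{Hu} extends this to initial ideals, and shows that the Noetherian hypothesis can be traded for a separation condition on the convex regions. H\`a \cite{Ha} studies the closely related \L ojasiewicz exponent of two filtrations, assuming either a finite test set of valuations or uniform convergence of $v(\aa_n)/n$ and $v(\bb_n)/n$.

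Our aim is to treat an arbitrary family $\bu$. For this, valuations have to be replaced by \emph{semivaluations} $w\colon S\to[0,\infty]$, which may be infinite on a nonzero prime. Set
\[
\rho^-(\ab,\bu)=\sup_w\frac{\what(\bu)}{\what(\ab)},\qquad
\rho^+(\ab,\bu)=\inf_{l\ge1}\ \max_{v\in\RV(\bb_l)}\frac{v(\bb_l)}{l\,\vhat(\ab)},
\]
where $w$ runs over the semivaluations with $\what(\bu)>0$ and $\what(\ab)<\infty$. Let $\bi_\bullet$ be the family whose Rees algebra is the integral closure of $\R(\bu)$ in $S[t]$. Our first result needs no finiteness condition on either family.

\medskip
\noindent\textbf{Theorems \ref{thm.bounds} and \ref{thm.range}.} Let $\ab,\bu$ be graded families of nonzero ideals in a Noetherian domain $S$.
\begin{enumerate}
\item We have
\[
\rho(\ab,\bi_\bullet)=\rhat(\ab,\bi_\bullet)=\rho^-(\ab,\bu)\le\rhat(\ab,\overline{\bu})\le\rho^+(\ab,\bu).
\]
If $S$ is excellent, then also $\rhat(\ab,\bu)\le\rho^+(\ab,\bu)$.
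\item As $\cc_\bullet$ runs over the families with $\cc^{\rm int}_\bullet=\bi_\bullet$, the number $\rhat(\ab,\overline{\cc_\bullet})$ takes both values $\rho^\pm(\ab,\bu)$. If $\rho^+(\ab,\bu)$ is finite, it takes every value between them.
\end{enumerate}
\medskip

All the families in (2) have the same skew Waldschmidt constants, and the two bounds can differ (Example \ref{ex.gap}). So no expression in these constants computes the asymptotic resurgence of every pair. The next result identifies the condition under which the bounds agree.

We call $\ab$ \emph{asymptotically Noetherian} if for each $\eps>0$ there is a $k$ such that
\[
\aa_n\subseteq\overline{\aa_k^{\,j}}\quad\text{whenever } n\ge(1+\eps)kj.
\]
Any family with a standard graded Veronese subalgebra has this property.

\medskip
\noindent\textbf{Theorems \ref{thm.formula} and \ref{thm.converse}.} If either $\ab$ or $\bu$ is asymptotically Noetherian, then
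\begin{equation}\label{eq.new}
\rhat(\ab,\overline{\bu})=\sup_w\frac{\what(\bu)}{\what(\ab)}=\inf_{l\ge1}\ \max_{v\in\RV(\bb_l)}\frac{v(\bb_l)}{l\,\vhat(\ab)}.
\end{equation}
If moreover $S$ is excellent, this number equals $\rhat(\ab,\bu)$. Conversely, if the first equality in \eqref{eq.new} holds for a given $\ab$ and all $\bu$, then $\ab$ is asymptotically Noetherian.
\medskip

Most of the work in this paper goes into showing that the condition holds for the usual non-Noetherian families, with no restriction on the characteristic.

\medskip
\noindent\textbf{Theorem \ref{thm.rings} and Corollary \ref{cor.operations}.} For an excellent domain $S$, the following are equivalent.
\begin{enumerate}
\item Formula \eqref{eq.new} holds for every divisorial filtration $\ab$ and every graded family $\bu$.
\item Every semivaluation of $S$ extends uniquely to the normalization of $S$.
\end{enumerate}
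In that case, for instance when $S$ is normal, \eqref{eq.new} and the equality $\rhat(\ab,\bu)=\rhat(\ab,\overline{\bu})$ hold whenever one of the two families is built from powers of ideals by sums, products, intersections, localizations and saturations.
\medskip

Thus, for the symbolic powers $\ab=I^{(\bullet)}$ of an ideal in an excellent normal domain, the valuative formula and the invariance under integral closure hold with no hypothesis on $\bu$.

In regular rings, the property that we call asymptotically Noetherian is familiar from the containment theorems above and from the approximation theorem of \cite{ELS03} for smooth varieties. For divisorial filtrations on singular rings, it is the ring-theoretic counterpart of the envelope conjecture of Boucksom and Jonsson \cite[Conjecture 5.14]{BJ}. That conjecture concerns unibranch projective varieties over a field. It was recently proved by Wu \cite{Wu} in equal characteristic zero and by Fang, Han and Xia \cite{FHX} in all characteristics. We need arbitrary excellent rings and valuations with arbitrary centers, and our proof does not use these results. Its strategy, which combines averaging over a branched cover with the local maximum principle of Rossi \cite{Ros}, is modeled on the treatment of plurisubharmonic functions on singular spaces by Forn\ae ss and Narasimhan \cite{FN}. The deep inputs are the vanishing theorems of Bhatt \cite{Bh12,Bh20}, Hochster and Huneke \cite{HH92}, and Murayama \cite{Mur}.

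Section \ref{sec.bounds} deals with arbitrary pairs, and Section \ref{sec.AN} with asymptotically Noetherian families. Section \ref{sec.div} treats divisorial filtrations in normal domains. Section \ref{sec.app} removes normality as far as possible and gives the applications.

Throughout, $S$ is a Noetherian domain with quotient field $K$, and graded families consist of nonzero ideals. They need not be filtrations. We set $\sup\varnothing=\max\varnothing=0$, whereas \cite{HKNN} uses $-\infty$. Our reference for integral closure is \cite{SH}.

\section{Resurgence numbers via semivaluations}\label{sec.bounds}

In this section we bound the asymptotic resurgence of an arbitrary pair from both sides, and show that neither bound can be improved. The main results are Theorems \ref{thm.bounds} and \ref{thm.range}.

\begin{definition}
A \emph{semivaluation} of $S$ is a map $w\colon S\to[0,\infty]$ with $w(0)=\infty$, $w(1)=0$, $w(fg)=w(f)+w(g)$ and $w(f+g)\ge\min\{w(f),w(g)\}$. It is a \emph{valuation} if $w(f)<\infty$ for all $f\ne0$. The set of semivaluations is denoted by $\V(S)$, or by $\V$.
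\end{definition}

As a closed subset of $[0,\infty]^S$, the space $\V$ is compact and Hausdorff. It is stable under scaling by positive real numbers. For an ideal $I$, the function $w(I)=\min_{f\in I}w(f)$ is continuous, because $I$ is finitely generated. We put $\what(\ab)=\inf_nw(\aa_n)/n$, which is the limit of the nonincreasing sequence $w(\aa_{k!})/k!$. If $w(\aa_1)<\infty$, or if $\ab$ is a filtration, then $w(\aa_n)/n\to\what(\ab)$ by Fekete's lemma.

Recall that $J\subseteq\overline I$ if and only if $w(J)\ge w(I)$ for all $w\in\V$. For real $c>0$, we have
\begin{equation}\label{eq.test}
v(J)\ge c\,v(I)\text{ for all }v\in\RV(I)\iff w(J)\ge c\,w(I)\text{ for all }w\in\V,
\end{equation}
since the left side gives $J^q\subseteq\overline{I^p}$ for $p/q\le c$.

Fix $\ab$ and $\bu$. Write $\rho^\pm=\rho^\pm(\ab,\bu)$, and let $\rho_l^+$ be the maximum over $\RV(\bb_l)$ in the definition of $\rho^+$. For real $\lambda>0$, the definitions and \eqref{eq.test} give
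\begin{align}
\rho^-\le\lambda&\iff \what(\bu)\le\lambda\,\what(\ab)\text{ for all }w\in\V,\label{eq.minus}\\
\rho^+_l\le\lambda&\iff w(\bb_l)\le\lambda l\,\what(\ab)\text{ for all }w\in\V\label{eq.plus}\\
&\iff \aa_n\subseteq\overline{\bb_l^{\,j}}\text{ whenever }n\ge\lambda lj.\notag
\end{align}
In particular, $\rho^-\le\rho^+_{lm}\le\rho^+_l$ for all $l,m$.

The degree $n$ part of the integral closure of $\R(\bu)$ in $S[t]$ is the integrally closed ideal
\[
\bi_n=\{f\in S\mid f^m\in\overline{\bb_{nm}}\text{ for some }m\ge1\}.
\]
Indeed, an equation of integral dependence of degree $d$ for $ft^n$ gives $w(f)\ge w(\bb_{nm})/m$ for all $w$, with $m=d!$, and the other inclusion is clear. It follows that $\what(\bi_\bullet)=\what(\bu)$, and that $\rho^\pm$ depend only on $\ab$ and $\bi_\bullet$.

The reason for using all semivaluations is the following form of Dini's lemma.

\begin{lemma}\label{lem.dini}
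Let $I$ be an ideal and let $0<\lambda<\lambda'$. If $\what(\bu)\le\lambda\,w(I)$ for all $w\in\V$, then there is an $l$ such that $w(\bb_l)\le\lambda'l\,w(I)$ for all $w\in\V$.
\end{lemma}

\begin{proof}
The increasing open sets $\{w\mid w(\bb_{k!})<\lambda'k!\}$ cover the compact set $\{w\mid w(I)\le1\}$. So for some $l$, the inequality $w(I)\le1$ implies $w(\bb_l)<\lambda'l$. Apply this to $w/c$ for all real $c>w(I)$.
\end{proof}

Part (1) of the next theorem is in the spirit of the spectral radius formula \cite[Theorem 1.3.1]{Ber}, and its lower bound adapts \cite[Theorem 2.6]{HKNN}. Divisorial valuations alone lead instead to the saturation of \cite{BLQ}, which can be much larger than $\bi_\bullet$; see \cite{CP}.

\begin{theorem}\label{thm.bounds}
Let $\ab$ and $\bu$ be graded families in $S$.
\begin{enumerate}
\item $\rho(\ab,\bi_\bullet)=\rhat(\ab,\bi_\bullet)=\rho^-$.
\item $\rho^-\le\rhat(\ab,\overline{\bu})\le\rho^+$.
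\item If $S$ is excellent, then $\rhat(\ab,\overline{\bu})\le\rhat(\ab,\bu)\le\rho^+$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $s/r<\rho^-$. There are $w\in\V$ and $m\ge1$ with $s\,w(\aa_m)<rm\,\what(\bu)$. Then
\[
w(\aa_{smt})\le st\,w(\aa_m)<rmt\,\what(\bu)\le w(\bi_{rmt})
\]
for all $t$. Hence $\rho^-\le\rhat(\ab,\bi_\bullet)\le\rho(\ab,\bi_\bullet)$.

Now let $\rho^-<\lambda<s/r$. By \eqref{eq.minus}, $\what(\bu)\le(\lambda/s)\,w(\aa_s)$ for all $w$. Lemma \ref{lem.dini} gives an $l$ with $r\,w(\bb_l)\le l\,w(\aa_s)$ for all $w$. Thus $\aa_s^l\subseteq\overline{\bb_{rl}}$, and so $\aa_s\subseteq\bi_r$. This proves $\rho(\ab,\bi_\bullet)\le\rho^-$.

(2) and (3). The left inequalities follow from $\bb_n\subseteq\overline{\bb_n}\subseteq\bi_n$. Let $\rho^+_l<\lambda<s/r$. For any fixed integer $C\ge0$, \eqref{eq.plus} gives
\[
\aa_{slt}\subseteq\overline{\bb_l^{\,rt+C}}\subseteq\overline{\bb_{rlt}}\quad\text{for }t\gg1.
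\]
This proves (2). If $S$ is excellent, the normalization of the Rees algebra of the single ideal $\bb_l$ is finite. So we can choose $C$ with $\overline{\bb_l^{\,j+C}}\subseteq\bb_l^{\,j}$ for all $j$, and then $\aa_{slt}\subseteq\bb_{rlt}$ for $t\gg1$.
\end{proof}

Some condition on $S$ is needed in (3), by \cite[Example 4.9]{HKNN}. We show next that the bounds are optimal for every pair. The idea is to impose on $\bi_\bullet$ infinitely many valuative conditions, each of which stops growing after some degree.

\begin{theorem}\label{thm.range}
Suppose that $\tau\in\{\rho^-,\rho^+\}$, or that $\rho^-\le\tau\le\rho^+<\infty$. Then there is a graded family $\cc_\bullet$ of integrally closed ideals with $\cc^{\rm int}_\bullet=\bi_\bullet$ and
\[
\rhat(\ab,\cc_\bullet)=\rho(\ab,\cc_\bullet)=\tau.
\]
If $\bu$ is a filtration, then so is $\cc_\bullet$.
\end{theorem}

\begin{proof}
For $\tau=\rho^-$, take $\cc_\bullet=\bi_\bullet$. So assume that $\tau>\rho^-$. Choose $k_0$ such that $\bb_1+\dots+\bb_{k_0}$ contains every $\bb_i$ and, if $\rho^+$ is finite, such that $\rho^+_{k_0!}$ is finite. For $k\ge k_0$, let $v_k\in\RV(\bb_{k!})$ compute $\rho^+_{k!}$, which is at least $\tau$.

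If $\rho^+<\infty$, then $\vhat_k(\ab)>0$, and we put $c_k=\tau\,\vhat_k(\ab)$. If $\tau=\rho^+=\infty$, then $\vhat_k(\ab)=0$, and we put $c_k=v_k(\bb_{k!})/k!$. In both cases,
\begin{equation}\label{eq.ck}
0<c_k\le v_k(\bb_{k!})/k!\le v_k(\bb_i)/i\quad\text{for }i\le k.
\end{equation}
Take positive numbers $\tau_k<\tau$ tending to $\tau$. Then $\tau_k\vhat_k(\ab)<c_k$. Hence we can choose integers $N_{k_0}<N_{k_0+1}<\cdots$ with $N_{k_0}\ge1$ such that
\begin{equation}\label{eq.Nk}
\tau_k\,v_k(\aa_n)<n\,c_k\quad\text{for }k>k_0\text{ and }n\ge N_{k-1}/k.
\end{equation}
Define
\[
\cc_n=\big\{f\in\bi_n ~\big|~ v_k(f)\ge c_k\min\{n,N_k\}\text{ for all }k\ge k_0\big\}.
\]
The function $n\mapsto\min\{n,N_k\}$ is subadditive and nondecreasing. So $\cc_\bullet$ is a graded family of integrally closed ideals, and it is a filtration if $\bu$ is. By \eqref{eq.ck}, $\cc_n\supseteq\bb_1^n\ne0$.

Fix $i$. We claim that $\bb_i^m\subseteq\cc_{im}$ for $m\gg1$. The conditions with $k\ge i$ hold by \eqref{eq.ck}. For each of the finitely many other $k$, we have $v_k(\bb_i)>0$ by \eqref{eq.ck} and the choice of $k_0$. So $m\,v_k(\bb_i)\ge c_kN_k$ for $m\gg1$. This proves the claim, and therefore $\cc^{\rm int}_\bullet=\bi_\bullet$.

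If $s/r>\tau$, then $\aa_s\subseteq\bi_r$ by Theorem \ref{thm.bounds}, and $v_k(\aa_s)\ge s\,\vhat_k(\ab)\ge rc_k$. Thus $\aa_s\subseteq\cc_r$, and $\rho(\ab,\cc_\bullet)\le\tau$.

Finally, let $s/r<\tau$. For $t\gg1$, the index $k$ with $N_{k-1}<rt\le N_k$ satisfies $1/k\le s/r\le\tau_k$. By \eqref{eq.Nk},
\[
v_k(\aa_{st})<st\,c_k/\tau_k\le rt\,c_k\le v_k(\cc_{rt}).
\]
Hence $\aa_{st}\not\subseteq\cc_{rt}$ for all $t\gg1$, and $\rhat(\ab,\cc_\bullet)\ge\tau$.
\end{proof}

The two bounds already differ for monomial filtrations in two variables.

\begin{example}\label{ex.gap}
Let $S=\Bbbk[x,y]$ and $\mm=(x,y)$. Consider the filtrations
\[
\aa_n=x\mm^n+\mm^{2n},\qquad \bb_n=x^2\mm^n+\mm^{2n}.
\]
Both $\what(\ab)$ and $\what(\bu)$ equal $w(\mm)$ if $w(x)<\infty$, and $2w(\mm)$ otherwise. So $\rho^-=1$, and $\rho^+\le2$ by \eqref{eq.plus}.

For $s>r\ge2$, every monomial generator of $\aa_s$ other than $xy^s$ lies in $\bb_r$. We have $xy^s\in\bb_r$ if and only if $s+1\ge2r$. Also, $xy^s\in\overline{\bb_r}$ if and only if $2s\ge3r$, as the Newton polygon has an edge from $(0,2r)$ to $(2,r)$. Therefore
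\[
\rho^-=1,\qquad\rhat(\ab,\overline{\bu})=\tfrac32,\qquad\rhat(\ab,\bu)=\rho^+=2.
\]

Valuations do not suffice even when the first family is Noetherian. Indeed, $\rhat(\mm^\bullet,\overline{\bu})=2$, while $\vhat(\bu)=v(\mm)$ for every valuation $v$.
\end{example}

\section{Asymptotically Noetherian families}\label{sec.AN}

We now determine when the interval $[\rho^-,\rho^+]$ reduces to a point for every choice of one of the two families. The main results are Theorems \ref{thm.formula} and \ref{thm.converse}.

\begin{definition}
A graded family $\ab$ is \emph{asymptotically Noetherian} if for every $\eps>0$ there is a $k$ such that
\begin{equation}\label{eq.AN}
w(\aa_k)\le(1+\eps)k\,\what(\ab)\quad\text{for all }w\in\V.
\end{equation}
\end{definition}

By \eqref{eq.plus}, this agrees with the definition in the introduction, and it says that $\rho^+(\ab,\ab)\le1$. It is enough to test \eqref{eq.AN} on $\RV(\aa_k)$, and \eqref{eq.AN} passes from $k$ to its multiples.

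For a function $\gamma\colon\V\to[0,\infty]$, we write $\gamma_*$ for the largest lower semicontinuous function below $\gamma$.

\begin{lemma}\label{lem.cont}
Put $\gamma(w)=\what(\ab)$. The following are equivalent:
\begin{enumerate}
\item $\ab$ is asymptotically Noetherian;
\item $\gamma$ is continuous on $\V$;
\item $\gamma_*(w)\ge1$ whenever $\gamma(w)\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\gamma$ is an infimum of continuous functions. Under (1) it is also a supremum of continuous functions, which gives (2). Clearly (2) implies (3).

Assume (3). The compact sets $\{w\mid w(\aa_{k!})\ge k!\}$ decrease to $\{\gamma\ge1\}$. So one of them lies in the open set $\{\gamma_*>1/(1+\eps)\}$. After scaling $w$, this gives \eqref{eq.AN} with $k!$ in place of $k$.
\end{proof}

\begin{theorem}\label{thm.formula}
Suppose that $\ab$ or $\bu$ is asymptotically Noetherian. Then
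\[
\rhat(\ab,\overline{\bu})=\rho^-(\ab,\bu)=\rho^+(\ab,\bu).
\]
If $S$ is excellent, this number equals $\rhat(\ab,\bu)$. Moreover:
\begin{enumerate}
\item if $\bu$ is asymptotically Noetherian, the supremum defining $\rho^-$ may be restricted to the Rees valuations of the ideals $\bb_k$;
\item if $\ab$ is asymptotically Noetherian and $\rho^->0$, this supremum is attained.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm.bounds}, the equalities follow once $\rho^+\le\rho^-$. Fix $\eps>0$.

If $\bu$ satisfies \eqref{eq.AN}, then
\begin{equation}\label{eq.bside}
\rho^+\le\rho^+_k\le(1+\eps)\max_{v\in\RV(\bb_k)}\frac{\vhat(\bu)}{\vhat(\ab)}\le(1+\eps)\rho^-.
\end{equation}
This settles the case of $\bu$, including (1).

Suppose that $\ab$ satisfies \eqref{eq.AN}, and let $\lambda>\rho^-$ be real. Then $\what(\bu)\le(\lambda/k)\,w(\aa_k)$ for all $w$. By Lemma \ref{lem.dini}, there is an $l$ with
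\[
w(\bb_l)\le(1+\eps)\frac{\lambda l}{k}\,w(\aa_k)\le(1+\eps)^2\lambda l\,\what(\ab)\quad\text{for all }w.
\]
So $\rho^+\le(1+\eps)^2\lambda$, as required.

For (2), the continuous function $\what(\ab)$ attains a minimum $\mu<\infty$ at some point $w_0$ of the nonempty compact set $\{w\mid\what(\bu)\ge1\}$. Scaling shows that $\rho^-\le1/\mu\le\what_0(\bu)/\what_0(\ab)$.
\end{proof}

If $\bb_{kn}=\bb_k^n$ for all $n$, we may take $\eps=0$ in \eqref{eq.bside}. This recovers \eqref{eq.old}.

\begin{theorem}\label{thm.converse}
For a graded family $\ab$, the following are equivalent:
\begin{enumerate}
\item $\ab$ is asymptotically Noetherian;
\item $\rhat(\ab,\overline{\cc_\bullet})=\rho^-(\ab,\cc_\bullet)$ for every graded family $\cc_\bullet$;
\item $\rhat(\ab,\overline{\cc_\bullet})$ depends on $\cc_\bullet$ only through the function $w\mapsto\what(\cc_\bullet)$;
\item $\rho^-(\cc_\bullet,\ab)=\rho^+(\cc_\bullet,\ab)$ for every graded family $\cc_\bullet$.
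\end{enumerate}
If $\ab$ is a filtration, it suffices to let $\cc_\bullet$ run over filtrations.
\end{theorem}

\begin{proof}
By Theorem \ref{thm.formula}, (1) implies (2) and (4). Clearly (2) implies (3). If (1) fails, then $\rho^-(\ab,\ab)\le1<\rho^+(\ab,\ab)$. So (4) fails. Theorem \ref{thm.range}, applied with $\bu=\ab$, shows that (3) fails too.
\end{proof}

The same estimates extend the limit formula of \cite[Theorem 5.12]{HKNN}. Put $\beta_n=\inf\{d\mid\aa_n\not\subseteq\bb_d\}$ and $\overline{\beta}_n=\inf\{d\mid\aa_n\not\subseteq\overline{\bb_d}\}$.

\begin{corollary}\label{cor.limit}
Let $\ab,\bu$ be filtrations in an excellent domain, one of which is asymptotically Noetherian. Then
\[
\lim_{n\to\infty}\frac{\beta_n}{n}=\lim_{n\to\infty}\frac{\overline\beta_n}{n}=\frac1{\rhat(\ab,\bu)}.
\]
\end{corollary}

\begin{proof}
We have $\beta_n\le\overline\beta_n$. For $\lambda>\rho^+$, the proof of Theorem \ref{thm.bounds}(3) gives $l$ and $C$ with $\aa_n\subseteq\bb_{l(\lfloor n/(\lambda l)\rfloor-C)}$ for $n\gg1$. So $\liminf\beta_n/n\ge1/\lambda$.

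For $0<\lambda<\rho^-$, choose $w$ with $\lambda\,\what(\ab)<\what(\bu)$. Then $w(\aa_n)<w(\bb_{\lceil n/\lambda\rceil})$ for $n\gg1$, so $\limsup\overline\beta_n/n\le1/\lambda$. Now apply Theorem \ref{thm.formula}.
\end{proof}

\section{Divisorial filtrations in normal domains}\label{sec.div}

This section proves that divisorial filtrations in excellent normal domains are asymptotically Noetherian; see Theorem \ref{thm.div}. We verify condition (3) of Lemma \ref{lem.cont}. A vanishing theorem gives it away from the ramification locus of a Noether normalization, and a local maximum principle carries it across that locus.

Let $S$ be an excellent domain. A \emph{divisorial valuation} of $S$ is a positive real multiple of the valuation of a DVR $\OO_v\supseteq S$ of $K$ that is essentially of finite type over $S$. Equivalently, its center $\qq$ is nonzero and its residue field has transcendence degree $\operatorname{ht}\qq-1$ over $\kappa(\qq)$; see \cite[Section 9.3]{SH}. Rees valuations are divisorial, and so are the extensions of a divisorial valuation to a finite extension domain.

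If $T\supseteq S$ is a domain essentially of finite type over $S$, then a divisorial valuation of $T$ restricts to a divisorial or trivial valuation of $S$. Indeed, let $t$ be the transcendence degree of $T$ over $S$, and let $\qq$ be the center on $S$. By the dimension formula, the residual transcendence degree over $\kappa(\qq)$ is $\operatorname{ht}\qq+t-1$, and restriction to $K$ lowers it by at most $t$.

\begin{definition}
For $\Gamma\subseteq\V$, put $\nu_\Gamma(f)=\inf_{w\in\Gamma}w(f)$ and
\[
\hull(\Gamma)=\{w\in\V\mid w(f)\ge\nu_\Gamma(f)\text{ for all }f\in S\}.
\]
A nonempty finite set $\Sigma$ of divisorial valuations defines the \emph{divisorial filtration} $\aa^\Sigma_n=\{f\in S\mid\nu_\Sigma(f)\ge n\}$. We write $\gamma_\Sigma(w)=\what(\aa^\Sigma_\bullet)$.
\end{definition}

By taking powers of elements, one sees that
\begin{equation}\label{eq.gamma}
\gamma_\Sigma(w)=\inf\Big\{\frac{w(f)}{\nu_\Sigma(f)} ~\Big|~ 0<\nu_\Sigma(f)<\infty\Big\},\qquad \hull(\Sigma)=\{\gamma_\Sigma\ge1\}.
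\end{equation}

We begin with three lemmas on hulls.

\begin{lemma}\label{lem.galois}
Let $G$ be a finite group of automorphisms of $S$ such that $S^G$ is excellent and $S$ is finite over $S^G$. Let $\Sigma$ be $G$-stable, with restriction $\Sigma_0$ to $S^G$. Then $\gamma_\Sigma(w)=\gamma_{\Sigma_0}(w|_{S^G})$ for all $w\in\V(S)$.
\end{lemma}

\begin{proof}
The inequality $\le$ is clear. Let $f\in\aa_n^\Sigma$. The $j$-th elementary symmetric function $e_j$ of the elements $\sigma(f)$, $\sigma\in G$, lies in $\aa_{nj}^{\Sigma_0}$. Hence $w(f)\ge\min_jw(e_j)/j\ge n\,\gamma_{\Sigma_0}(w|_{S^G})$.
\end{proof}

The next lemma is a form of the standard correspondence between Shilov boundaries and Rees valuations.

\begin{lemma}\label{lem.shilov}
Let $\Gamma\subseteq U\subseteq\V$, with $\Gamma$ compact and $U$ open. Then $\Gamma\subseteq\hull(\Sigma)$ for a finite set $\Sigma\subseteq U$ of valuations, each of which is divisorial or trivial.
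\end{lemma}

\begin{proof}
Each point of $\V$ has a basis of neighborhoods of the form
\[
D=\{w\mid w(f_i)\ge p_i,\ w(g_j)\le q_j\text{ for all }i,j\},
\]
with finitely many $f_i,g_j\in S$ and positive integers $p_i,q_j$. By compactness, it suffices to find, for each nonempty such $D$, a set $\Sigma\subseteq D$ of the required kind with $D\subseteq\hull(\Sigma)$.

Let $u$ be a variable and put $T=S[u,\,f_i/u^{p_i},\,u^{q_j}/g_j]$. Each $w\in D$ extends to a semivaluation of $T$, by the rule $\sum s_au^a\mapsto\min_a\{w(s_a)+a\}$ for coefficients $s_a\in S[1/\prod g_j]$. This extension takes the value $1$ at $u$. Scale the Rees valuations of $uT$ to take the value $1$ at $u$, and let $\Sigma$ consist of their restrictions to $S$. These lie in $D$ and are divisorial or trivial. By \eqref{eq.test} for the ideal $uT$, we have $D\subseteq\hull(\Sigma)$.
\end{proof}

We will use Berkovich's spectral radius formula \cite[Theorem 1.3.1]{Ber} in additive form. Let $T$ be a ring, and let $\nu\colon T\to\RR\cup\{\infty\}$ satisfy $\nu(0)=\infty$, $\nu(1)\ge0$, $\nu(f-g)\ge\min\{\nu(f),\nu(g)\}$ and $\nu(fg)\ge\nu(f)+\nu(g)$. Then
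\begin{equation}\label{eq.spectral}
\lim_{n\to\infty}\nu(g^n)/n=\inf_{w\ge\nu}w(g),
\end{equation}
where $w$ runs over the semivaluations of $T$ with values in $\RR\cup\{\infty\}$. This yields an analogue of Rossi's local maximum principle.

\begin{lemma}\label{lem.rossi}
Let $\Sigma$ be a finite set of valuations, let $P$ be a nonzero ideal, and let $R>\max_{v\in\Sigma}v(P)$ be real. If $x\in\hull(\Sigma)$ and $x(P)\ge R$, then $x$ lies in the hull of
\[
\{w\in\hull(\Sigma)\mid w(P)=R\}.
\]
\end{lemma}

\begin{proof}
First let $\Gamma\subseteq\V$ be arbitrary and let $0\ne h\in S$. Put
\[
\Gamma'=\{w\in\Gamma\mid w(h)\ge R\}\cup\{w\in\hull(\Gamma)\mid w(h)=R\}.
\]
We claim that $\hull(\Gamma')=\{w\in\hull(\Gamma)\mid w(h)\ge R\}$. The inclusion $\subseteq$ is clear. Let $y$ belong to the right side, let $g\in S$, and let $\lambda<\nu_{\Gamma'}(g)$ be real. We must show that $y(g)\ge\lambda$.

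For $f\in S[1/h]$, let $\nu(f)$ be the supremum of $\min_i\{\nu_\Gamma(s_i)+iR\}$ over all finite expressions $f=\sum_{i\in\ZZ}s_ih^i$ with $s_i\in S$. Any semivaluation $w\ge\nu$ restricts to a point of $\hull(\Gamma)$ with $w(h)=R$. By \eqref{eq.spectral}, there is therefore an expression
\[
g^n=\sum_is_ih^i\quad\text{with}\quad\nu_\Gamma(s_i)+iR\ge n\lambda\text{ for all }i.
\]
Consider the element
\[
g'=g^n-\sum_{i\ge0}s_ih^i=\sum_{i<0}s_ih^i
\]
of $S$. Every $w\in\Gamma$ satisfies $w(g')\ge n\lambda$. This follows from the first expression if $w(h)\ge R$, and from the second if $w(h)<R$. Hence $y(g')\ge n\lambda$. Also $y(s_ih^i)\ge n\lambda$ for $i\ge0$. So $y(g)\ge\lambda$, which proves the claim.

Now start with $\Gamma=\Sigma$, and apply the claim to nonzero generators $h_1,\dots,h_m$ of $P$ in turn. The resulting set has hull $\{w\in\hull(\Sigma)\mid w(P)\ge R\}$. So it contains no point of $\Sigma$. Each of its points therefore has $w(h_j)=R$ for some $j$, and hence $w(P)=R$.
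\end{proof}

The vanishing theorems enter through the following lemma.

\begin{lemma}\label{lem.vanishing}
Let $A$ be an excellent regular domain, and let $Y$ be an integral scheme that is projective, surjective and generically finite over $A$. Let $V$ be the valuation ring of a complete, algebraically closed field with a real, possibly trivial, valuation. Then every ring homomorphism $\iota\colon H^0(Y,\OO_Y)\to V$ has the form
\[
\iota(s)=\sum_jb_j\,\iota(\phi_j(s)),
\]
for finitely many $b_j\in V$ and morphisms $\phi_j\colon R\Gamma(Y,\OO_Y)\to A$ in the derived category $D(A)$.
\end{lemma}

\begin{proof}
Since $\Hom_{D(A)}(R\Gamma(Y,\OO_Y),A)$ commutes with localization, we may assume that $A$ and $A\to V$ are local. For a perfect complex $E$ and an $A$-module $M$, we have
\begin{equation}\label{eq.hom}
\Hom_{D(A)}(E,M)=\Hom_{D(A)}(E,A)\otimes_AM,
\end{equation}
provided that $M$ is flat or that $R\Hom(E,A)$ is concentrated in degree $0$.

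Suppose that the residue characteristic is $0$. Take a resolution of singularities $Y'\to Y$ and put $E=R\Gamma(Y',\OO_{Y'})$. Since $\QF(V)$ is algebraically closed, the valuative criterion lifts $\iota$ to a map $\Spec V\to Y'$. Thus $\iota$ is induced by a morphism $E\to V$. By Grothendieck duality, $R\Hom(E,A)=R\Gamma(Y',\omega_{Y'/A})$. Grauert--Riemenschneider vanishing, proved in this generality in \cite[Theorem A]{Mur}, says that this complex is concentrated in degree $0$. Apply \eqref{eq.hom} with $M=V$, and compose with $R\Gamma(Y,\OO_Y)\to E$.

Suppose that the residue characteristic is $p>0$. Let $A^+$ and $Y^+$ be compatible absolute integral closures, and let $M$ be the $p$-adic completion of $A^+$. We use two facts.
\begin{itemize}
\item The ring $M$ is a balanced big Cohen--Macaulay $A$-algebra, and hence is flat over $A$. See \cite{HH92} in characteristic $p$, and \cite[Section 5]{Bh20} and \cite[Section 2]{BMP} in mixed characteristic.
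\item The map $A^+\to R\Gamma(Y^+,\OO_{Y^+})$ is an isomorphism in characteristic $p$ \cite[Theorem 1.5]{Bh12}. In mixed characteristic it is an isomorphism modulo $p$ \cite[Theorem 3.12]{Bh20}, and hence after derived $p$-completion.
\end{itemize}
By the second fact, the natural map $H^0(Y,\OO_Y)\to M$ is induced by a morphism $R\Gamma(Y,\OO_Y)\to M$. The map $\iota$ extends to $A^+$, because $\QF(V)$ is algebraically closed. It then extends to $M$, because $V$ is $p$-adically complete. Apply \eqref{eq.hom} and compose with $M\to V$.
\end{proof}

For a finite extension of domains $A\subseteq B$, the \emph{Noether different} $\mathfrak d_{B/A}\subseteq B$ is the image, under multiplication, of the annihilator of $\ker(B\otimes_AB\to B)$. It is not contained in any prime at which $B$ is unramified over $A$. Suppose that the extension is generically separable, and that $c\in\mathfrak d_{B/A}$ is the image of $\sum x_i\otimes y_i$ in this annihilator. Then $\sum x_i\sigma(y_i)=0$ for every $A$-embedding $\sigma\ne\mathrm{id}$ of $B$ into an algebraic closure of $\QF(B)$. Hence
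\begin{equation}\label{eq.trace}
\sum_ix_i\Tr_{B/A}(fy_i)=cf\quad\text{for all }f\in\QF(B).
\end{equation}

The modules $\Omega_k$ below play the role of the asymptotic multiplier ideals in \cite{ELS03}.

\begin{proposition}\label{prop.generic}
Let $A$ be an excellent regular domain, and let $S\supseteq A$ be a normal domain that is finite and generically separable over $A$. Let $\Sigma$ be a nonempty finite set of divisorial valuations of $S$, and put $\gamma=\gamma_\Sigma$. There is a constant $C$ such that the $S$-modules
\[
\Omega_k=\{f\in K\mid\Tr_{S/A}(fS)\subseteq A,\ v(f)\ge k-C\text{ for all }v\in\Sigma\}
\]
have the following property. For every normal ring $B$ with $A\subseteq B\subseteq S$ and every $c\in\mathfrak d_{B/A}$, the set $J_k=c\Tr_{S/B}(\Omega_k)$ is an ideal of $B$, and
\begin{equation}\label{eq.Jk}
w(J_k)\le w(c)+k\,\gamma_*(w)\quad\text{for all }w\in\V(S)\text{ and }k\ge1.
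\end{equation}
In particular, $\gamma_*(x)\ge1$ for every $x\in\hull(\Sigma)$ with $x(\mathfrak d_{S/A})<\infty$.
\end{proposition}

\begin{proof}
Choose a normal scheme $X$, projective and birational over $S$, on which each $\OO_v$, $v\in\Sigma$, is the local ring of a point $\xi_v$. Let $\pi\colon X\to\Spec A$ be the structure map, and put $\omega=\mathcal H^0(\pi^!A)$. This is a coherent sheaf. Its generic stalk is $\Hom_{\QF(A)}(K,\QF(A))$, which we identify with $K$ by the trace. Choose $C$ such that, for each $v\in\Sigma$ with uniformizer $t_v$, we have $v\ge v(t_v)-C$ on the image of $\omega_{\xi_v}$ in $K$.

Fix $w$, $k$ and a nonzero $g\in\aa^\Sigma_N$. Let $u$ be an $N$-th root of $g^k$, and let $\alpha\colon Y\to X$ be the normalization of $X$ in $K(u)$. By duality, a morphism $\phi\colon R\Gamma(Y,\OO_Y)\to A$ gives an $\OO_X$-linear map $\alpha_*\OO_Y\to\omega$. At the generic point, this map sends $u$ to the element $f\in K$ with
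\[
\Tr_{S/A}(fs)=\phi(su)\in A\quad\text{for all }s\in S.
\]
For $e=\lfloor k/v(t_v)\rfloor$, the element $u/t_v^e$ is integral over $\OO_v$. So $f$ lies in the image of $t_v^e\omega_{\xi_v}$, and $v(f)\ge k-C$. Thus $f\in\Omega_k$.

The semivaluation $w$ is induced by a map $S\to V$, with $V$ as in Lemma \ref{lem.vanishing}. Extend it to $\iota\colon H^0(Y,\OO_Y)\to V$. That lemma gives $f_j\in\Omega_k$ and $b_j\in V$ with
\[
\iota(su)=\sum_jb_j\,\iota\big(\Tr_{S/A}(f_js)\big)\quad\text{for all }s\in S.
\]
Take $x_i,y_i\in B$ as in \eqref{eq.trace}. Then $\sum_ix_i\Tr_{S/A}(fy_i)=c\Tr_{S/B}(f)$ for $f\in K$. This shows that $J_k\subseteq B$. Setting $s=y_i$ above, multiplying by $\iota(x_i)$ and summing, we get
\[
\iota(cu)=\sum_jb_j\,\iota\big(c\Tr_{S/B}(f_j)\big).
\]
Hence $w(J_k)\le w(c)+k\,w(g)/N$. Taking the infimum over $g$ and $N$ gives $w(J_k)\le w(c)+k\gamma(w)$. Since $w(J_k)$ and $w(c)$ are continuous in $w$, we obtain \eqref{eq.Jk}.

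For the last assertion, take $B=S$ and $c$ with $x(c)<\infty$. Then $J_k=c\,\Omega_k$, so $k-C\le x(J_k)\le x(c)+k\gamma_*(x)$. Let $k\to\infty$.
\end{proof}

The last ingredient is an estimate near a prime that is fixed by a group. This is the step that rules out several analytic branches.

\begin{lemma}\label{lem.jets}
Let $S$ be an excellent normal domain, let $P$ be a nonzero prime, and let $0\ne d\in S$. Let $H$ be a finite group of automorphisms of $S$ that preserves $P$ and acts trivially on $S/P$. Let $z\in\V(S)$ be induced by a divisorial or trivial valuation of $S/P$. Then every neighborhood of $z$ contains a valuation $w$ for which there is a constant $C$ such that
\[
z(g)\ge w(f)-C\quad\text{whenever }f,g\in S\text{ and }\sum_{\sigma\in H}\sigma(f)=dg.
\]
\end{lemma}

\begin{proof}
An excellent normal local ring is analytically irreducible. So the Izumi--Rees theorem \cite{Rees} gives the following statement.
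\begin{itemize}
\item[($*$)] If $v$ is a divisorial valuation with center $Q$ on an excellent normal domain, then for every $m$ there is a $j$ such that $v(f)\ge j$ implies $f\in Q^{(m)}$.
\end{itemize}

Suppose first that $z$ is trivial on $S/P$. Take a divisorial valuation $v$ with center $P$. Then $Rv\to z$ as $R\to\infty$. Choose $m$ with $d\notin P^{(m)}$, and $j$ as in ($*$). If $v(f)\ge j$, then $dg\in P^{(m)}$, so $g\in P$ and $z(g)=\infty$. Thus $w=Rv$ and $C=Rj$ will do.

Now let $z$ be divisorial on $S/P$. After scaling, we may assume that its value group is $\ZZ$.

\emph{Step 1: a local model.} The valuation ring of $z$ is a localization of a finitely generated $S/P$-algebra. Lift the generators to $S_P$, and adjoin all their $H$-conjugates to $S$. Then normalize, localize at the center of $z$, and complete. We obtain a complete normal local domain $(T,\nn)\supseteq S$ with an action of $H$, and an $H$-stable prime $Q\ne0$, such that $T/Q$ is a DVR inducing $z$. Let $\pi\in T$ lift a uniformizer of $T/Q$.

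\emph{Step 2: the valuations.} Let $v$ be a Rees valuation of $QT_Q$, with value group $\ZZ$. Its residue field $\kappa(v)$ is finitely generated over $\kappa(Q)$. So $\kappa(v)$ is the quotient field of a DVR $W$ that dominates $T/Q$ and is essentially of finite type over it. Choose a finitely generated $T$-algebra $T_1$ of which $\OO_v$ is a localization. Multiply its generators by powers of $\pi$, and adjoin lifts of generators of $W$. We may thus assume that $W$ is a localization of $T_1/\pp$, where $\pp$ is the center of $v$.

Take $y_0\in\pp$ with $v(y_0)=1$, and $b\in T_1\setminus\pp$ with $b\pp\subseteq y_0T_1$. For $y=y_0/b$ we have $T_1[y]/(y)=T_1/\pp$. Hence a localization $O$ of $T_1[y]$ is a local domain with $O/yO=W$. It is regular of dimension two, with parameters $\varpi,y$, and $O_{(y)}=\OO_v$. Moreover $(\pi,y)=(\varpi^e,y)$ for some $e\ge1$.

Let $w_R$ be the monomial valuation of $O$ with $w_R(\varpi)=1/e$ and $w_R(y)=R$. On $S$, we have $w_R\to z$ as $R\to\infty$. We show that every $w_R$ has the required property.

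\emph{Step 3: the estimate.} Choose $m$ with $d\notin Q^{(m)}$. By ($*$), there is a $j$ such that $\qq=y^jO\cap T$ is contained in $Q^{(m)}$. The ideals $I_a=(\pi^a,y^j)O\cap T$ decrease to $\qq$. The ideal $\pi T+\qq$ is $\nn$-primary, since $Q^j\subseteq\qq$. By Chevalley's lemma in the complete ring $T/\qq$, we have $I_{a_0}\subseteq\pi T+\qq$ for some $a_0$. As $\pi$ is a nonzerodivisor on $O/y^jO$, induction on $t$ gives
\[
I_{a_0+t}\subseteq\pi^tT+\qq\subseteq\nn^t+Q^{(m)}.
\]

If $w_R(f)\ge a+j+jR$, then $f\in(\varpi^{e(a+j)},y^j)O\subseteq(\pi^a,y^j)O$. So there is a constant $C_1$ such that $w_R(f)\ge t+C_1$ implies $f\in\nn^t+Q^{(m)}$. This ideal is $H$-stable, so it then contains $dg$. The Artin--Rees lemma for the ideal $(d)$ of $T/Q^{(m)}$ gives a constant $C_2$ such that, for $t\ge C_2$,
\[
g\in\nn^{t-C_2}+(Q^{(m)}:d)\subseteq\nn^{t-C_2}+Q.
\]
Thus $z(g)\ge t-C_2$, and we may take $C=C_1+C_2+1$.
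\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm.div}
Every divisorial filtration in an excellent normal domain is asymptotically Noetherian.
\end{theorem}

\begin{proof}
Let $\ab=\aa^\Sigma_\bullet$ and $\gamma=\gamma_\Sigma$.

\emph{Step 1: reduction to a Galois cover of a regular ring.} Let $\mm$ be a maximal ideal, and let $S'$ be the completion of $S_\mm$, which is a normal domain. For $v\in\Sigma$, the map $\OO_v\to\OO_v\otimes_SS'$ is regular. So its target is a regular domain, birational and essentially of finite type over $S'$, in which a uniformizer of $v$ generates a radical ideal. By flatness, $\ab S'$ is the divisorial filtration defined by the minimal primes of these ideals, or is the family of unit ideals.

Assume the theorem for each such $S'$, and fix $\eps>0$. By faithful flatness, there is a $k=k_\mm$ with $\aa_nS_\mm\subseteq\overline{\aa_k^{\,j}}S_\mm$ for $n\ge(1+\eps)kj$. So \eqref{eq.AN} holds for those Rees valuations of $\aa_k$ whose centers lie in $\mm$. Choose $f_\mm\notin\mm$ in the centers of the finitely many others. Then \eqref{eq.AN} holds in $S[1/f_\mm]$, that is, for all $w$ with $w(f_\mm)=0$. Finitely many $f_\mm$ generate the unit ideal, and the product of the corresponding $k_\mm$ works for all $w$.

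We may therefore assume that $S$ is complete and local. By the Cohen--Gabber theorem \cite[Expos\'e IV]{ILO}, $S$ is finite and generically separable over a complete regular local ring $A$. Let $S''$ be the normalization of $S$ in a Galois closure of $K/\QF(A)$. The map $\V(S'')\to\V(S)$ is a continuous surjection of compact Hausdorff spaces, so continuity of $\gamma$ can be tested on $\V(S'')$. By Lemmas \ref{lem.cont} and \ref{lem.galois}, we may replace $S$ by $S''$ and $\Sigma$ by the set of all its extensions. Thus $K/\QF(A)$ is Galois.

\emph{Step 2: an extremal point.} Put $\K=\hull(\Sigma)$ and $\B=\{w\in\K\mid\gamma_*(w)<1\}$. By Lemma \ref{lem.cont}, we must show that $\B$ is empty. Suppose that it is not, and let
\[
\rr=\{f\in S\mid w(f)=\infty\text{ for all }w\in\B\}.
\]
This is a proper radical ideal. By Proposition \ref{prop.generic}, it contains $\mathfrak d_{S/A}\ne0$. Let $P$ be a minimal prime of $\rr$, and let $H$ be its inertia group, of order $n$.

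The ring $B=S^H$ is \'etale over $A$ at $P\cap B$ \cite[Chapitre X]{Ray}. So there is a $c\in\mathfrak d_{B/A}\setminus P$. After multiplying $c$ by the $H$-norm of an element of $(\rr:P)\setminus P$, we may assume that $cP\subseteq\rr$. Then every $w\in\B$ with $w(c)<\infty$ has $w(P)=\infty$. Such a $w$ exists, since $c\notin\rr$.

Hence, for a large integer $q$, the lower semicontinuous function
\[
F(w)=\gamma_*(w)+w(c)/q
\]
attains a minimum $\mu<1$ on $\K$, at a point $x$ with $x(c)<\infty$ and $x(P)=\infty$. Moreover,
\begin{equation}\label{eq.off}
F(w)\ge1\quad\text{for all }w\in\K\text{ with }w(P)<\infty.
\end{equation}
Consider the average
\[
\psi(w)=\frac1n\sum_{\sigma\in H}\gamma(w\circ\sigma)+\frac{w(c)}q.
\]
We shall prove both $\psi_*(x)>\mu$ and $\psi_*(x)\le\mu$.

\emph{Step 3: $\psi_*(x)>\mu$.} Choose $\eta>0$ and $\lambda$ with
\[
\mu<\lambda<\frac{1+(n-1)(\mu-\eta)}n.
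\]
If $w(P)=\infty$, then $w\circ\sigma=w$ for all $\sigma\in H$. So the open set where $F(w\circ\sigma)>\mu-\eta$ for all $\sigma\in H$ contains $\{w\in\K\mid w(P)=\infty\}$. By compactness, it contains $\Gamma=\{w\in\K\mid w(P)=R\}$ for all large $R$. Fix such an $R$ with $R>\max_{v\in\Sigma}v(P)$. By \eqref{eq.off}, $\Gamma$ lies in the $H$-stable open set
\[
U=\Big\{w ~\Big|~ \frac1n\sum_{\sigma\in H}F(w\circ\sigma)>\lambda\Big\}.
\]
On $U$ we have $\psi>\lambda$, so $U$ does not contain the trivial valuation. By Lemmas \ref{lem.rossi} and \ref{lem.shilov}, there is a finite set $\Sigma_1\subseteq U$ of divisorial valuations with $x\in\hull(\Sigma_1)$. We may enlarge $\Sigma_1$ to be $H$-stable.

Put $\ee_k=c^{nk}\prod_{\sigma\in H}\sigma(\aa_{qk})$. For every $w$, the numbers $w(\ee_k)/(nqk)$ are at least $\psi(w)$ and tend to $\psi(w)$. In particular, $v(\ee_k)\ge nqk\lambda$ for $v\in\Sigma_1$. By \eqref{eq.gamma}, we get $w(\ee_k)\ge nqk\lambda\,\gamma_{\Sigma_1}(w)$ for all $w$. Hence $\psi\ge\lambda\gamma_{\Sigma_1}$.

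By Lemma \ref{lem.galois}, $\gamma_{\Sigma_1}$ is pulled back from the corresponding function on $\V(B)$. Since $x(c)<\infty$, the last assertion of Proposition \ref{prop.generic} applies to the ring $B$ at $x|_B$. It gives $(\gamma_{\Sigma_1})_*(x)\ge1$. Thus $\psi_*(x)\ge\lambda>\mu$.

\emph{Step 4: $\psi_*(x)\le\mu$.} Let $U'$ be any open neighborhood of $x$. Take $\Omega_k$ and $J_k$ from Proposition \ref{prop.generic}, for $\Sigma$, $B$ and $c$. By \eqref{eq.Jk}, there are elements $g_k\in c^kJ_{qk}$ with
\[
x(g_k)\le x(c)+qk\mu.
\]
All the $\Omega_k$ lie in the trace dual of $S$, which is a finite $S$-module. So there is a nonzero $d\in A$ with $d\,\Omega_k\subseteq\aa_k$ for all $k$. Consequently
\[
dg_k=\sum_{\sigma\in H}\sigma(f_k)\quad\text{for some }f_k\in c^k\aa_{qk}.
\]

Apply Lemma \ref{lem.shilov} to the point $x\in\V(S/P)$. It gives a divisorial or trivial valuation $z\in U'$ of $S/P$ with $z(g_k)\le x(g_k)$ for infinitely many $k$. Take $w\in U'$ and $C$ as in Lemma \ref{lem.jets}. Applying that lemma to each $\sigma(f_k)$, we get
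\[
z(g_k)+C\ge w(\sigma(f_k))\ge k\,w(c)+qk\,\gamma(w\circ\sigma).
\]
Averaging over $\sigma$ gives $qk\,\psi(w)\le x(c)+qk\mu+C$ for infinitely many $k$. So $\psi(w)\le\mu$. As $U'$ was arbitrary, $\psi_*(x)\le\mu$. This contradicts Step 3.
\end{proof}

\section{Resurgence numbers in excellent domains}\label{sec.app}

In this section we find the exact class of excellent domains in which Theorem \ref{thm.div} holds. We then apply the results of Section \ref{sec.AN} to symbolic powers and related families.

\begin{theorem}\label{thm.rings}
Let $S$ be an excellent domain with normalization $\widetilde S$. The following are equivalent:
\begin{enumerate}
\item formula \eqref{eq.new} holds for every divisorial filtration $\ab$ and every graded family $\bu$;
\item every divisorial filtration in $S$ is asymptotically Noetherian;
\item the restriction map $\V(\widetilde S)\to\V(S)$ is bijective.
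\end{enumerate}
These conditions hold if $S$ is geometrically unibranch.
\end{theorem}

\begin{proof}
Conditions (1) and (2) are equivalent by Theorems \ref{thm.formula} and \ref{thm.converse}. The map in (3) is always surjective. It is injective if $S$ is geometrically unibranch, since valuations extend uniquely along purely inseparable field extensions.

The rings $S$ and $\widetilde S$ have the same divisorial valuations. For a set $\Sigma$ of them, write $\gamma,\K$ and $\widetilde\gamma,\widetilde\K$ for $\gamma_\Sigma$ and $\hull(\Sigma)$ in the two rings. By Theorem \ref{thm.div}, $\widetilde\gamma$ is continuous. Fix $d\ne0$ with $d\widetilde S\subseteq S$. Multiplication by $d$ shows that
\begin{equation}\label{eq.conductor}
\gamma(w|_S)=\widetilde\gamma(w)\quad\text{whenever }w(d)<\infty.
\end{equation}

(2)$\Rightarrow$(3). Let $w_1\ne w_2$ in $\V(\widetilde S)$, say with $w_1(g)>\lambda>w_2(g)$. By Lemma \ref{lem.shilov}, there is a set $\Sigma\subseteq\{w\mid w(g)>\lambda\}$ of divisorial valuations with $\widetilde\gamma(w_1)\ge1$. Then $\widetilde\gamma(w_2)<1$. The same lemma shows that valuations are dense in $\V(\widetilde S)$. So \eqref{eq.conductor} holds for all $w$, by continuity. Hence $w_1|_S\ne w_2|_S$.

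(3)$\Rightarrow$(2). Identify the two compact spaces. It suffices to show that $\K=\widetilde\K$, for then $\gamma=\widetilde\gamma$ by scaling. Suppose that $\B=\K\setminus\widetilde\K$ is nonempty. Let $\rr\subseteq S$ be the radical ideal of elements on which all points of $\B$ are infinite. It contains $d$, by \eqref{eq.conductor}. Let $P$ be a minimal prime of $\rr$, and let $\widetilde P$ lie over $P$. Choose $c\in S\setminus P$ such that $cP\subseteq\rr$ and such that $c$ lies in the conductor of $S/P$. Pick $x\in\B$ with $x(c)<\infty$, so that $x(P)=\infty$. Pick $g\in\widetilde S$ with $x(g)<\nu_\Sigma(g)$.

Let $e=[\kappa(\widetilde P):\kappa(P)]$, and let $N\in\kappa(P)$ be the norm of the residue of $g$. It is integral over $S/P$, so $cN^m$ lifts to an element $g_m\in S$. By (3), an extension of $w\in\V(S/P)$ takes the value $w(g)$ on every conjugate of this residue. Hence
\[
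w(g_m)=w(cg^{em})\quad\text{whenever }w(P)=\infty.
\]
Fix $m$ and $\lambda$ with $x(g_m)<\lambda<em\,\nu_\Sigma(g)$. Then $w(P)$ is finite, and therefore bounded, on the compact set
\[
\{w\mid w(cg^{em})\ge em\,\nu_\Sigma(g),\ w(g_m)\le\lambda\}.
\]
Every $w\in\K$ with $w(P)<\infty$ satisfies the first of these two inequalities, since $w\in\widetilde\K$ or $w(c)=\infty$. So for large $R$, we have $w(g_m)>\lambda$ on $\{w\in\K\mid w(P)=R\}$. Lemma \ref{lem.rossi} gives $x(g_m)\ge\lambda$, a contradiction.
\end{proof}

\begin{corollary}\label{cor.operations}
Let $S$ satisfy the conditions of Theorem \ref{thm.rings}. If $\ab$ and $\bu$ are asymptotically Noetherian, then so are the families whose $n$-th terms are
\[
\aa_n\bb_n,\qquad\sum_{i=0}^n\aa_i\bb_{n-i},\qquad\aa_n\cap\bb_n,\qquad\aa_nT\cap S,\qquad\aa_n:J^\infty.
\]
Here $\aa_0=\bb_0=S$, the ring $T\supseteq S$ is a domain essentially of finite type over $S$, and $J$ is a nonzero ideal.

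In particular, let $I^{(\bullet)}$ be the symbolic powers of a nonzero ideal, defined by either its minimal or its associated primes. Then for every graded family $\cc_\bullet$,
\[
\rhat(I^{(\bullet)},\cc_\bullet)=\rhat(I^{(\bullet)},\overline{\cc_\bullet})=\sup_w\frac{\what(\cc_\bullet)}{\what(I^{(\bullet)})}=\inf_{l\ge1}\ \max_{v\in\RV(\cc_l)}\frac{v(\cc_l)}{l\,\vhat(I^{(\bullet)})},
\]
and the supremum is attained if it is positive.
\end{corollary}

\begin{proof}
We use Lemma \ref{lem.cont}. The skew Waldschmidt constants of the first two families are the sum and the minimum of $\what(\ab)$ and $\what(\bu)$, so they are continuous.

Let $\ee_n=\aa_n\cap\bb_n$. Given $m$, choose $k$ such that both families satisfy \eqref{eq.AN} with $\eps=1/m$. The ideals $\ee'_j=\overline{\aa_k^{\,j}}\cap\overline{\bb_k^{\,j}}$ form a divisorial filtration, unless they all equal $S$. So $\what(\ee'_\bullet)$ is continuous. By excellence, there is a $C$ such that, for all $j$,
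\[
\ee'_{j+C}\subseteq\ee_{kj}\qquad\text{and}\qquad\ee_{k(m+1)j}\subseteq\ee'_{mj}.
\]
Hence $\frac m{m+1}\what(\ee'_\bullet)\le k\,\what(\ee_\bullet)\le\what(\ee'_\bullet)$ for all $w$. As $m$ is arbitrary, $\what(\ee_\bullet)$ is continuous.

The same argument applies to $\ee_n=\aa_nT\cap S$, with $\ee'_j=\overline{\aa_k^{\,j}T}\cap S$. Indeed, the Rees valuations of $\aa_kT$ are positive on $\aa_k\ne0$, so they restrict to divisorial valuations of $S$. The ideal $\aa_n:J^\infty$ is the intersection of the ideals $\aa_nS[1/f]\cap S$, where $f$ runs over nonzero generators of $J$.

Finally, $I^{(n)}=I^nT\cap S$ for a localization $T$ of $S$. So the last assertion follows from Theorem \ref{thm.formula}.
\end{proof}

Corollary \ref{cor.limit} applies to these families as well, when both members of the pair are filtrations. The next example shows that the formula for symbolic powers can fail on a surface with two branches.

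\begin{example}
Let $\operatorname{char}\Bbbk\ne2$, let $x=t^2-1$, and let $S=\Bbbk[x,tx,z]\subseteq\widetilde S=\Bbbk[t,z]$. The points $(1,0)$ and $(-1,0)$ both lie over $\mm=(x,tx,z)$. Put $P=(z-t+1)\widetilde S\cap S\subseteq\mm$. Since $x\widetilde S\subseteq S$ and $x\notin P$, we have $x(z-t+1)^n\in P^{(n)}$. So the order of vanishing $v$ at $(-1,0)$ satisfies $v(P^{(n)})=1$ for all $n$.

For the constant filtration $\bb_n=\mm^2$, it follows that $\rhat(P^{(\bullet)},\overline{\bu})=\infty$. On the other hand, $\what(\bu)>0$ forces $w(\mm)=\infty$, and then $\what(P^{(\bullet)})=\infty$. Hence $\rho^-(P^{(\bullet)},\bu)=0$.
\end{example}

The equality $\rho^-=\rho^+$ is sufficient for $\rhat(\ab,\bu)=\rhat(\ab,\overline{\bu})$ in an excellent domain, but it is not necessary, since $\bu$ may consist of integrally closed ideals. So our results answer \cite[Question 3.12]{HKNN}, which asks when these two numbers agree, only in part. We close with the following form of that problem.

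\begin{question}
For which graded families $\ab$ in an excellent domain does $\rhat(\ab,\bu)=\rhat(\ab,\overline{\bu})$ hold for every graded family $\bu$?
\end{question}

\end{document}
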